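\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Recovering a wild singularity from its linear approaches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman and Valdez proved that a flat surface is determined near an isolated
singularity $x$ by the space $\la(x)$ of linear approaches, together with
their directions, lengths, pairing and transverse measures. We give a
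simpler proof, whose main step is a Lipschitz estimate for a function of one
real variable. We also show that every path in $\la(x)$ is a rotation, which
justifies a step left implicit in the original argument.
\end{abstract}
\maketitle

Near a singular point of a compact flat surface, the geometry is fixed by one
number, the cone angle. Surfaces of infinite type, such as those of Chamanara
\cite{Ch}, can have \emph{wild} singularities, for which there is no such
model. To describe them, Bowman and Valdez \cite{BV} introduced the space
$\la(x)$ of germs of geodesics leaving a point $x$. Their main theorem
\cite[Theorem~4.1]{BV} says that this space, with four kinds of metric data,
determines a neighborhood of $x$. Linear approaches have since been studied
by Clavier--Randecker--Wu \cite{CRW}, used by Randecker \cite{R} to detect
infinite genus, and presented in the book \cite{DHV}. The only proof of the
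theorem known to us is the original one.

That proof has two parts. The first builds a bijection between two
neighborhoods by following shortest segments to the singularities. The second
shows that the bijection is a local isometry. For this, two nearby points are
made vertices of a triangle, of a quadrilateral, or, in the general case, of a
figure bounded by a shortest path in a homotopy class. This path may have
infinitely many corners and may meet the singularity along a set of positive
length. All its angles and side lengths have to be carried to the other
surface.

We keep the first part and replace the second by a single argument on the
real line. Along a horizontal segment, the abscissas of the nearest singular
points are monotone. They form a compact set $K$, and the correspondence
between the surfaces gives a function on $K$ that preserves Lebesgue measure
and the signed length of each gap. Such a function is $1$-Lipschitz, and
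exchanging the two surfaces turns this inequality into the equality we need.
There is no division into cases, and no use of shortest paths in homotopy
classes or of congruence of polygons.

In \S\ref{S:def} we give the definitions and read them in a chart. In
\S\ref{S:paths} we prove that paths in $\la(x)$ are rotations. That section
has no counterpart in \cite{BV}, where the proof of Lemma~4.3 assumes without
argument that the given homeomorphism commutes with rotations. In
\S\ref{S:main} we state and prove the theorem, and in \S\ref{S:remarks} we
comment on its hypotheses.

\subsection*{Attribution}
The theorem, the invariants and the construction of the map in
Lemma~\ref{L:disks} are due to Bowman and Valdez, and Lemma~\ref{L:top} is a
variant of their Propositions~2.1 and~2.3. We reprove everything we use from
their paper. Maximal immersed disks are familiar from Delaunay decompositions
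\cite[\S4]{MS}, and the monotonicity of nearest points is a classical fact of
Euclidean geometry.

\section{Definitions and basic facts}\label{S:def}

A \emph{flat surface} is a Riemann surface $X$ with a nonzero holomorphic
$1$-form. The complement $X'$ of the zeros carries translation charts and a
path metric $d$, with completion $\widehat X$. As in \cite{BV}, the set
$\Sing(X)=\widehat X\setminus X'$ is assumed to be discrete. We allow it to
contain removable punctures. Differences of nearby points of $X'$ are computed
in a chart, and $|K|$ denotes the Lebesgue measure of $K\subset\R$.

For $z\in X'$ and $v\in\C$, let $e_z(v)$ be the endpoint of the segment from
$z$ with displacement $v$, if this segment exists in $X'$. Covering the
segment by finitely many charts shows that the domain of $e$ is open in
$X'\times\C$, and that near any point $(z,v_0)$ of this domain
\begin{equation}\label{E:flat}
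e_u(v)-e_z(v_0)=(u-z)+(v-v_0).
\end{equation}
Moreover,
\begin{equation}\label{E:radius}
\text{if $e_z$ is defined on the disk $|v|<r$, then $d(z,\Sing(X))\ge r$.}
\end{equation}
Indeed, paths from $z$ of length at most $r'<r$ lift to the closed disk of
radius $r'$, whose image is a compact subset of $X'$.

\begin{definition}[Linear approaches]
Let $\la^r(X)$ be the space of unit speed geodesics $(0,r)\to X'$ with the
uniform metric. Let $\la(X)$ be the direct limit of these spaces under
restriction, with the direct limit topology. We identify a germ
$\gamma\in\la(X)$ with its longest representative
$(0,\ell(\gamma))\to X'$, and write $\dir\gamma\in S^1$ for its direction.
For $x\in\widehat X$, the subspace $\la(x)$ consists of those $\gamma$ with
$\gamma(t)\to x$ as $t\to0$, and $\la_\theta(x)\subset\la(x)$ consists of
those with direction $\theta$.
\end{definition}

\begin{lemma}\label{L:top}
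For each $t>0$ the set $\{\ell>t\}$ is open in $\la(X)$, and the map
$\gamma\mapsto(\gamma(t),\dir\gamma)$ embeds it in $X'\times S^1$.
\end{lemma}

\begin{proof}
If $\gamma_n\to\gamma$ in some $\la^r(X)$, comparing two nearby times in a
chart shows that the directions converge. If the directions converge and
$\gamma_n\to\gamma$ at one time, then by \eqref{E:flat}, for every
$t<\ell(\gamma)$, the point $\gamma_n(t)$ is eventually defined and tends to
$\gamma(t)$. The convergence is uniform on $(0,t)$ because the curves are
$1$-Lipschitz. So $\{\ell>t\}$ meets each $\la^r(X)$ in an open set on which
our map is continuous, and the inverse map is continuous into $\la^t(X)$.
\end{proof}

\begin{definition}[Transverse measure]
Let $\nu_\theta$ be the Euclidean transverse measure of the foliation in
direction $\theta$, and let $B\subset\la_\theta(x)$ be a Borel set. Represent
its elements by initial segments of continuously varying length. For a
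countable family of transversals meeting all these segments, add up the
$\nu_\theta$-measures of the sets of crossing points, and take the infimum
over all such families. The upper limit of this infimum, as the lengths tend
uniformly to $0$, is $\mu_\theta(B)$.
\end{definition}

After rotating the coordinates we may take $\theta=i$. Let $x\in\Sing(X)$ and
$\beta_0\in\la_i(x)$. For $\beta\in\la_i(x)$ near $\beta_0$, define the
\emph{offset} of $\beta$ from $\beta_0$ by
\[
\xi(\beta)=\re\big(\beta(t)-\beta_0(t)\big).
\]
By \eqref{E:flat}, any two choices of $t\in(0,\ell(\beta_0))$ give the same
function near $\beta_0$.

\begin{lemma}\label{L:measure}
On a neighborhood of $\beta_0$ in $\la_i(x)$, the offset is continuous and
injective, and $\mu_i(B)=|\xi(B)|$ for every compact subset $B$.
\end{lemma}

\begin{proof}
Consider those $\beta$ for which $\beta(t)$ lies in a small open square
centered at $\beta_0(t)$. Continuity follows from Lemma~\ref{L:top}. Each
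such $\beta$ crosses the horizontal midline of the square at abscissa
$\xi(\beta)$, and is recovered by flowing down from there until one reaches
$x$. So $\xi$ is injective.

Sliding along leaves preserves $\nu_i$. For any family of transversals as in
the definition, the crossing points slide onto $\xi(B)$, so their total
measure is at least $|\xi(B)|$. Conversely, cover $\xi(B)$ by finitely many
intervals of the midline with total length close to $|\xi(B)|$. If they are
short enough then, by compactness of $B$, they can be slid down to meet all
the chosen initial segments.
\end{proof}

\section{Paths in $\la(x)$}\label{S:paths}

In this section we show that a linear approach can move continuously only by
turning about its initial point. We use two standard facts. A noncompact
simply connected surface is homeomorphic to the plane. A loop in an open
subset $\Omega$ of the plane is null-homologous in $\Omega$ if its winding
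number about every point outside $\Omega$ is zero \cite[Chapter~6]{Fu}.

\begin{proposition}\label{P:paths}
Let $x\in\Sing(X)$ and let $(\gamma_s)_{0\le s\le1}$ be a path in $\la(x)$.
Then, in translation charts, $\gamma_s(t)-t\dir\gamma_s$ is a locally
constant function of $(s,t)$.
\end{proposition}

The idea is that a moving initial point would trace out a wall. All points of
the wall represent $x$, so there are short paths between them, and these
would have to pass through the wall.

\begin{proof}
Let $\widetilde X\cong\R^2$ be the universal cover of $X'$, with developing
map $D:\widetilde X\to\C$. Write $\delta$ for the distance to $x$ and for its
pullback to $\widetilde X$. By Lemma~\ref{L:top}, the map
$(s,t)\mapsto\gamma_s(t)$ is continuous, and its domain contains
$[0,1]\times(0,\tau]$ for small $\tau$ and is contractible. So it has a lift
$\Phi$, and $D\Phi(s,t)=p(s)+t\dir\gamma_s$ for some function $p$. It
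suffices to prove that $p(0)=p(1)$, since this applies to subpaths as well.

Suppose not. After a rigid change of coordinates and a decrease of $\tau$, we
have $\re p(0)<-3\tau$ and $\re p(1)>3\tau$. Let
$R=\Phi([0,1]\times(0,\tau])$, and let $C_t$ be the loop obtained by
restricting $\Phi$ to the boundary of $[0,1]\times[t,\tau]$. On its left,
right, bottom and top sides we have, respectively,
\begin{equation}\label{E:sides}
\re D<-2\tau,\qquad \re D>2\tau,\qquad \delta\le t,\qquad \delta>2\rho,
\end{equation}
for some $\rho\in(0,\tau/2)$ independent of $t$. The lifts of
$\gamma_0(\rho)$ in $R$ are finite in number, because they lie in the compact
set $\Phi([0,1]\times[\rho,\tau])$. So we can choose $c\in(-\tau,\tau)$ and
$\eta\in(0,\rho/3)$ such that
\begin{equation}\label{E:avoid}
\big|\re\big(D(a)-\rho\dir\gamma_0\big)-c\big|>4\eta
\quad\text{for every lift $a\in R$ of $\gamma_0(\rho)$.}
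\end{equation}

Let $G=(\re D,\delta):\widetilde X\to\R^2$. By \eqref{E:sides}, the loop
$G\circ C_{\eta/2}$ winds once about $(c,\eta)$. Hence $C_{\eta/2}$ is not
null-homologous in the complement of $G^{-1}(c,\eta)$, and it has nonzero
winding number about some point $q$ with $G(q)=(c,\eta)$. So does every $C_t$
with $t<\eta$, because $\Phi$ omits $q$ on $[0,1]\times(0,\eta)$.

Both $\gamma_0(\eta)$ and the projection of $q$ are within $\eta$ of $x$, so
a path in $X'$ of length less than $3\eta$ leads from the latter to the
former. Continue it along $\gamma_0$ to $\gamma_0(\rho)$, and lift the result
to a path $\alpha$ from $q$ to a point $a$. Then
$|D(a)-\rho\dir\gamma_0-D(q)|<4\eta$, so $a\notin R$ by \eqref{E:avoid}.
Along $\alpha$ we have $|\re D|<2\tau$ and $\delta<2\rho$. By
\eqref{E:sides}, $\alpha$ misses $C_t$ when $t<\min_\alpha\delta$, and then
$C_t$ has nonzero winding number about $a$. This is impossible, since $C_t$
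is contractible in $R$.
\end{proof}

\section{Translation equivalence of neighborhoods}\label{S:main}

Let $X$ and $Y$ be flat surfaces. For $x\in\widehat X$ write $N_\eps(x)$ for
the open ball of radius $\eps$ and $N'_\eps(x)=N_\eps(x)\setminus\{x\}$. As
in \cite{BV}, radii are always small enough that the punctured balls contain
no singularity. Put $\ell_\eps=\min\{\ell,\eps\}$. If $\gamma\in\la(x)$ and
$\ell(\gamma)<\eps$, then $\gamma$ ends at $x$, and we write
$\sigma_\eps\gamma\in\la(x)$ for the same segment traversed backward. A
\emph{translation equivalence} $N'_\eps(x)\to N'_\eps(y)$ is a local
translation that extends to a homeomorphism of the balls taking $x$ to $y$.

\begin{theorem}[Bowman--Valdez]\label{T:main}
For $x\in\widehat X$ and $y\in\widehat Y$, the following conditions are
equivalent.
\begin{enumerate}
\item For some $\eps>0$ there is a homeomorphism $F:\la(x)\to\la(y)$ with
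\[
\dir\circ F=\dir,\qquad \ell_\eps\circ F=\ell_\eps,\qquad
\sigma_\eps\circ F=F\circ\sigma_\eps,
\]
and $F^*\mu_\theta=\mu_\theta$ for every $\theta\in S^1$.
\item For some $\eps'>0$ there is a translation equivalence
$N'_{\eps'}(x)\to N'_{\eps'}(y)$.
\end{enumerate}
\end{theorem}

If $f$ is as in (2), then $F\gamma=f\circ\gamma$ satisfies (1) with
$\eps=\eps'$, because all the data are read inside the balls.

Assume (1) from now on. It remains true when $\eps$ decreases. If $x$ is a
regular point, take $\eps$ so small that $N_\eps(x)$ is a Euclidean disk, and
delete $x$ from $X$. This changes none of the data in (1). Doing the same for
$y$, we may assume that both points are singular. We will find a translation
equivalence between $U=N'_{\eps/2}(x)$ and $V=N'_{\eps/2}(y)$. The notation
that follows is used on both surfaces.

For $z\in U$, let $\delta(z)=d(z,x)$ and
$\Delta_z=\{v\in\C:|v|<\delta(z)\}$. Since $2\delta(z)<\eps$, the only
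singularity within distance $\delta(z)$ of $z$ is $x$. In particular $e_z$ is
defined on $\Delta_z$.

\begin{definition}[Contacts and chords]
Let $S(z)$ be the set of $v\in\partial\Delta_z$ at which $e_z$ is undefined.
A \emph{contact} is a pair $(z,v)$ with $z\in U$ and $v\in S(z)$. If
$\theta\in S^1$ points into $\Delta_z$ at $v$, the \emph{chord}
$[z,v,\theta]\in\la(x)$ is the germ of $t\mapsto e_z(v+t\theta)$.
\end{definition}

Since the domain of $e$ is open, $S(z)$ is nonempty by \eqref{E:radius}, and
the contacts over a compact subset of $U$ form a compact set. By
Lemma~\ref{L:top}, chords depend continuously on $(z,v,\theta)$. Contacts can
also be \emph{slid}: for $0<t<1$, the pair $(e_z(tv),(1-t)v)$ is a contact
with the same chords as $(z,v)$. It is the only contact over $e_z(tv)$,
because the closed disk with center $tv$ and radius $(1-t)|v|$ lies in
$\Delta_z\cup\{v\}$.

\begin{lemma}\label{L:disks}
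There is a homeomorphism $f:U\to V$ such that $S(f(z))=S(z)$ and
$F[z,v,\theta]=[f(z),v,\theta]$ for every chord.
\end{lemma}

\begin{proof}
Given a contact $(z,v)$, define $j_v:\Delta_z\to Y'$ by
\[
j_v(v+t\theta)=\big(F[z,v,\theta]\big)(t).
\]
This makes sense because $\Delta_z$ has diameter less than $\eps$ and $F$
preserves $\ell_\eps$. Since $F$ is continuous and preserves directions,
Proposition~\ref{P:paths} shows that $j_v$ is a local translation. Hence
$j_v=e_w$ on $\Delta_z$, where $w=j_v(0)$. The radius toward $v$ runs into
$y$, so \eqref{E:radius} gives $\delta(w)=\delta(z)$. Thus $v\in S(w)$ and
$F[z,v,\theta]=[w,v,\theta]$.

If $v'$ is another point of $S(z)$, the chords from $v$ to $v'$ and from $v'$
to $v$ are exchanged by $\sigma_\eps$, and hence so are their images. The
local translations $j_v$ and $j_{v'}$ therefore agree on a segment, and so on
all of $\Delta_z$. Thus $f(z)=w$ does not depend on $v$.

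The formula $f(z)=\big(F[z,v,-v/|v|]\big)(|v|)$ and the compactness of the
set of contacts over a compact set show that $f$ is continuous. The same
construction applied to $F^{-1}$ gives a continuous inverse of $f$ and the
inclusion $S(f(z))\subset S(z)$.
\end{proof}

Now fix a contact $(z,v_0)$ and a direction pointing into $\Delta_z$ at
$v_0$. Rotate the coordinates of both surfaces so that this direction is $i$.
Let $\xi$ and $\xi'$ be the offsets from $\beta_0=[z,v_0,i]$ and from
$F\beta_0$. If $(u,v)$ is a contact near $(z,v_0)$ and $\beta=[u,v,i]$, then
\eqref{E:flat} and Lemma~\ref{L:disks} give
\begin{equation}\label{E:offset}
\xi(\beta)=\re(u-z+v-v_0),\qquad
\xi'(F\beta)=\re\big(f(u)-f(z)+v-v_0\big).
\end{equation}

\begin{lemma}\label{L:offset}
The two offsets in \eqref{E:offset} are equal for all contacts $(u,v)$
sufficiently near $(z,v_0)$.
\end{lemma}

\begin{proof}
Let $J$ be a short closed horizontal segment centered at $m=e_z(v_0/2)$. The
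only contact over $m$ is $(m,v_0/2)$, so by shortening $J$ we make all
contacts over $J$ as close to it as we wish. Their chords in direction $i$
then form a compact set $B$ near $\beta_0=[m,v_0/2,i]$, and \eqref{E:offset}
holds for them with $(m,v_0/2)$ in place of $(z,v_0)$. Put
\[
K=\xi(B),\qquad g=\xi'\circ F\circ\xi^{-1}:K\to\R.
\]
By Lemma~\ref{L:measure}, $\xi:B\to K$ is a homeomorphism, so $g$ is
continuous, and $g(0)=0$. The same lemma and $F^*\mu_i=\mu_i$ give
$|g(E)|=|E|$ for every compact $E\subset K$.

\emph{Step 1: offsets are monotone along $J$.} Let $(u,v)$ and $(u',v')$ be
contacts over $J$ with $h=u'-u>0$. As $J$ is short, $h\in\Delta_u$. If also
$h+v'\in\Delta_u$, then $e_{u'}(v')$ would be defined. Hence $|v|\le|v'+h|$,
and likewise $|v'|\le|v-h|$. Squaring and adding gives $\re(h+v'-v)\ge0$,
that is, $\xi[u,v,i]\le\xi[u',v',i]$.

\emph{Step 2: $g$ preserves the signed length of each gap.} Let $(a,b)$ be a
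bounded component of $\R\setminus K$. Let $u$ be the rightmost point of $J$
with a contact of offset $a$, and $u'$ the leftmost with a contact of offset
$b$. By Step~1, $u\le u'$. A contact over a point strictly between them would
have offset in $K\cap[a,b]=\{a,b\}$, contrary to the choice of $u$ and $u'$.
So $u=u'$. By \eqref{E:offset}, the difference $\xi'(F\beta)-\xi(\beta)$
depends on $u$ but not on $v$. Therefore $g(b)-b=g(a)-a$.

\emph{Step 3: the Lipschitz estimate.} By Step~2, $g$ extends continuously to
the convex hull of $K$, with slope $1$ on each gap. For any $a<b$ in this
interval, the intermediate value theorem gives
\[
|g(b)-g(a)|\le\big|g([a,b])\big|
\le\big|[a,b]\cap K\big|+\big|[a,b]\setminus K\big|=b-a.
\]
By Proposition~\ref{P:paths}, $\xi$ is constant along paths in $B$, so $K$
contains no interval. Thus $g$ has slope $1$ on some subinterval of $[a,b]$,
which rules out $g(b)-g(a)=-(b-a)$. All difference quotients of $g$ therefore
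lie in $(-1,1]$.

Since $v_0$ is not horizontal, every contact $(u,v)$ near $(z,v_0)$ can be
slid to a contact over $J$. So $\beta=[u,v,i]$ lies in $B$, and
\[
\xi'(F\beta)=\lambda\,\xi(\beta)\quad\text{for some }\lambda\in(-1,1].
\]
The same argument for $F^{-1}$ at the contact $(f(z),v_0)$ gives
$\xi(\beta)=\lambda'\xi'(F\beta)$ with $\lambda'\in(-1,1]$. Either both
offsets vanish, or $\lambda\lambda'=1$ and hence $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $z\in U$ and $v_0\in S(z)$, and let $\theta$ point into $\Delta_z$ at
$v_0$. By \eqref{E:offset} and Lemma~\ref{L:offset}, the vectors $f(u)-f(z)$
and $u-z$ have the same component perpendicular to $\theta$ for all contacts
$(u,v)$ near $(z,v_0)$. Using two values of $\theta$, we obtain
\[
f(u)-f(z)=u-z
\]
for all contacts in a neighborhood of $(z,v_0)$. By compactness, as $v_0$
ranges over $S(z)$, these neighborhoods contain all contacts over points
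close enough to $z$. So the homeomorphism $f$ is a translation near $z$. It
preserves $\delta$, so it extends to a homeomorphism of the balls with
$f(x)=y$.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

The proof uses transverse measures in only two directions at each contact.
Every open half circle contains two fifth roots of unity, so in condition (1)
it is enough to require $F^*\mu_\theta=\mu_\theta$ for these five values of
$\theta$.

Proposition~\ref{P:paths} depends on $x$ being a single point of the
completion, and any proof of the theorem has to use this. Consider instead
all rays leaving the boundary of a compact strictly convex body in the plane
and running in its exterior. They correspond to the oriented lines that meet
the body. They all have infinite length, and those with a given direction
form an interval whose transverse measure is the corresponding width of the
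body. A disk and a Reuleaux triangle of the same width thus yield the same
data, although their boundaries are not congruent.

\begin{remark}
The requirement that a translation equivalence take $x$ to $y$ is implicit in
\cite{BV}, and it cannot be dropped. Glue the opposite sides of a regular
octagon of circumradius $r$, and let $x$ be the vertex and $y$ the center.
Then $N'_r(x)$ and $N'_r(y)$ are the same set, the complement of $\{x,y\}$,
but the total angles at $x$ and $y$ are $6\pi$ and $2\pi$.
\end{remark}

\end{document}
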